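\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Arbitrated Signatures of Optimal Length for Unknown Quantum States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\textbf{Abstract}: We give an arbitrated signature scheme for unknown quantum
states and prove that its length is exactly optimal. Each of $N$ receivers can
verify a signed state locally and pass it on. The message stays encrypted until
the arbitrator opens it. The scheme is unconditionally secure against forgery by
any $t$ receivers, and against repudiation by a signatory who colludes with $t$
receivers. For cheating probability $2^{-\lambda}$ and $N\le 2^\lambda$, signing
adds $(t+1)\lambda$ qubits with classical keys and $\min\{t+1,N/2\}\lambda$ qubits
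with entangled keys ($\lambda$ even), whatever the message length. A generic
forging attack shows that neither number can be lowered by one qubit. The attack
also bounds the length of signatures on classical messages with quantum public
keys. A variant with twice the cheating probability gives every receiver a copy
of the same pure public key.

\smallskip
\textbf{Key words}: Digital signature; Quantum cryptography; Stabilizer codes;
Quantum public keys; Conditional mutual information

\section{Introduction}

Quantum cryptography draws its guarantees from physical law, so they hold against
adversaries of any computing power. Key distribution \cite{BB84} does this for two
parties who trust each other. A signature must serve parties who do not. A
receiver needs to know that the message is the signatory's, and that anyone to
whom he hands it will reach the same verdict.

Gottesman and Chuang \cite{GC} signed classical messages with quantum public keys
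issued in limited numbers, a model still under study \cite{HZY}. Zeng and Keitel
\cite{ZK} introduced an arbitrator in order to sign quantum messages. L\"u and
Feng \cite{LF} proposed an arbitrated scheme for unknown states, built from quantum
one-way functions, a one-time pad and stabilizer codes. Its signature grows
linearly with the message, and each verification needs the arbitrator. Moreover,
its forging bound \cite[Theorem~2]{LF} fails against the receiver. The signature
state depends only on the pad and the syndrome, and the receiver learns the pad,
the syndrome and the code. He can encode any other message with them and pass the
dispute test with certainty. Many other arbitrated schemes have been broken
\cite{Gao,JL}.

The obstacle is general: a verifier who can extract a quantum message can also
replace it \cite{BCGST,AGM}. Several ways around it are known. Signcryption
\cite{AGM} has one designated receiver and gives up non-repudiation. Barhoush and
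Salvail \cite{BS} use computationally secure signatures that expire, or bound the
adversary's quantum memory. Bartusek, Brakerski and Vaikuntanathan \cite{BBV}
verify encrypted states publicly with a classical oracle. Protocols for multiparty
computation check encrypted states with the help of an online classical party
\cite{DGJMS,CHTZ}. Closest in mechanism to our work is the franchised money of
Roberts and Zhandry \cite{RZ}, where each user holds a few secret checks on a
banknote. There the issuer is trusted and the note carries no quantum message.

In this paper we separate verifying a message from reading it, and determine the
exact cost of signing in the resulting model. The arbitrator issues keys and
later announces an opening key. In between he is offline, while the signed state
is verified and transferred. Let $N\le2^\lambda$ be the number of receivers, let
$t<N$ of them collude, and let $2^{-\lambda}$ be the permitted probability of
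forgery or repudiation. We prove that the least number of qubits that signing must
add to an $n$-qubit message is
\begin{equation}\label{eq:main}
r_{\min}=\begin{cases}
(t+1)\lambda & \text{if the signing key is classical,}\\
\min\{t+1,N/2\}\,\lambda & \text{if keys may be entangled ($\lambda$ even).}
\end{cases}
\end{equation}
Thus quantum verification keys alone never shorten a signature. Entanglement with
the signatory shortens it precisely when $N<2t+2$, and halves it when $t=N-1$. To
our knowledge, no earlier scheme for unknown states has been proved to combine
offline verification, transferability and security against a dishonest signatory
without any restriction on the adversary's resources. Nor do we know of an earlier
tight bound of this kind for quantum keys or quantum signatures.

Several ingredients are known. The encoding is a stabilizer authentication code
\cite{BCGST,ABEM}, and hiding checks by a random linear map appears in
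\cite{DGJMS}. Sharing checks by polynomials comes from classical multireceiver
authentication and signatures \cite{DFY,HSZI}. Entangled authentication keys appear
in \cite{Curty}, and the factor two is that of dense coding \cite{BW}. Our lower
bound extends classical ones \cite{KO,SW,Maurer} by means of the Fawzi--Renner
recovery map, which was used to attack quantum public-key encryption in
\cite{LLLL}.

Section 2 collects the tools. Section 3 states the requirements and the protocol.
Section 4 proves security and optimality, and Section 5 discusses the limits of
the result.

\section{Preliminaries}

All registers have finite dimension and logarithms are binary. See \cite{NC} for
standard facts.

\subsection{Quantum stabilizer codes}

For $e=(a,b)\in V=\F_2^{2m}$, let $W_e$ be the Hermitian Pauli operator
$\bigotimes_k \mathrm{i}^{a_kb_k}X^{a_k}Z^{b_k}$. Then
$W_eW_{e'}=(-1)^{\langle e,e'\rangle}W_{e'}W_e$, where
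$\langle e,e'\rangle=a\cdot b'+a'\cdot b$. The symbol $\perp$ always refers to this
form. An \emph{embedding} is a linear map $\sigma:\F_2^{2r}\to V$ that preserves
the form; it is necessarily injective. A Clifford unitary $C$ on $m=n+r$ qubits
defines an embedding by
\begin{equation}\label{eq:sigma}
C(I\otimes W_u)C^\dagger=\pm W_{\sigma(u)},\qquad u\in\F_2^{2r}.
\end{equation}
Conversely, completing a symplectic basis gives an efficient rule that assigns
such a unitary $C_\sigma$ to each embedding $\sigma$. Global phases are ignored.

The following lemma says that knowing some checks of a random code does not help
in evading the others.

\begin{lemma}\label{lem:orbit}
Let $U,U'\subseteq\F_2^{2r}$ be subspaces with $U\perp U'$, $U\cap U'=0$ and
$\dim U'=\lambda$. Let $\sigma$ be uniform among the embeddings with a given
restriction to $U$, and put $Y=\sigma(U)$. Then every $e\in V\setminus Y$ satisfies
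$\Pr[e\perp\sigma(U')]\le2^{-\lambda}$.
\end{lemma}

\textbf{Proof.} Let $\mathcal H$ be the group of form-preserving linear maps of $V$
that fix $Y$ pointwise. It preserves $\Omega=(e+Y^\perp)\setminus Y$, and we claim
that it is transitive there. Take $e_1,e_2\in\Omega$. If
$\langle e_1,e_2\rangle=1$, the transvection
$x\mapsto x+\langle x,e_1+e_2\rangle(e_1+e_2)$ lies in $\mathcal H$ and sends $e_1$
to $e_2$. Otherwise, note that $\langle e_1,\cdot\rangle$ and
$\langle e_2,\cdot\rangle$ are nonzero on $Y^\perp$. A vector space is not a union
of two proper subspaces, so both equal $1$ at some $z\in Y^\perp$. Two
transvections then lead from $e_1$ through $e_1+z$ to $e_2$.

The law of $\sigma$ is invariant under composition with elements of $\mathcal H$.
It therefore suffices to fix $\sigma$ and bound the fraction of $\Omega$ that is
orthogonal to $\sigma(U')$. Since $\sigma(U')\cap Y=0$, this orthogonality imposes
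$\lambda$ independent conditions on $e+Y^\perp$, and exactly a fraction
$2^{-\lambda}$ of the coset satisfies them. Every point of $Y$ satisfies them, so
deleting these points cannot raise the fraction. \qed

\subsection{Quantum recovery maps}

We write $H$ for von Neumann entropy, $I$ for mutual information, and
\[
d(p\|p')=p\log\frac p{p'}+(1-p)\log\frac{1-p}{1-p'}.
\]
For $p\ge p'$ this increases with $p$ and decreases with $p'$. Weak monotonicity
of entropy states that, for disjoint registers $S,D,D'$,
\begin{equation}\label{eq:mono}
I(S:D)+I(S:D')\le2H(S).
\end{equation}
We also use the measured relative entropy form of the Fawzi--Renner theorem
\cite{FR}, specialized to two outcomes.

\begin{lemma}[\cite{BHOS,SBT}]\label{lem:recovery}
For every state $\omega_{SPP'}$ there is a channel $\mathcal R$ from $P'$ to $SP'$
with the following property. If a two-outcome measurement accepts $\omega_{SPP'}$
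with probability $p$ and accepts $(\mathrm{id}_P\otimes\mathcal R)(\omega_{PP'})$
with probability $p'$, then $I(S:P\,|\,P')\ge d(p\|p')$.
\end{lemma}

\section{The Proposed Protocol}

\subsection{Security requirements}

The parties are a signatory Alice, receivers $1,\dots,N$, and a trusted arbitrator
Trent.

\begin{definition}\label{def:scheme}
A \emph{sealed signature scheme} for $n$-qubit messages with \emph{overhead} $r$
has four parts.
\begin{enumerate}
\item Trent prepares a joint state of Alice's key, receiver keys
$P_1,\dots,P_N$ and an opening key $O$. He keeps $O$ and delivers the other keys
securely.
\item Alice applies a channel that maps her key and the message $M$ to a register
$S$ of $n+r$ qubits. Classical bits in $S$ count as qubits.
\item Receiver $i$ verifies by a two-outcome measurement on $SP_i$.
\item When Trent releases $O$, the receiver $i$ who holds $S$ opens it by a channel
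from $SP_iO$ to $M$.
\end{enumerate}
\end{definition}

A set of keys signs one message. The release of $O$ is a public event, for
instance at an agreed time, and only verifications made before it count. Some
restriction of this kind is forced by \cite{BCGST,AGM}.

Fix $0\le t<N$. A \emph{coalition} is a set $T$ of at most $t$ receivers who pool
their keys, control the channel carrying $S$, and have unlimited resources. The
scheme is \emph{$(t,\eps)$-secure} if the following hold for every coalition $T$ and
every $i\notin T$.
\begin{enumerate}
\item \emph{Correctness.} Every receiver accepts an untouched signed state with
certainty and leaves it unchanged. Signing followed by opening is the identity
channel.
\item \emph{No repudiation.} Let Alice and $T$ prepare $S$ arbitrarily. Receiver
$i$ verifies it, and it then passes among any receivers outside $T$. The
probability that $i$ accepts and one of these later rejects is at most $\eps$.
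\item \emph{No impersonation.} If $T$ has no signed state, it makes $i$ accept with
probability at most $\eps$.
\item \emph{No substitution.} Let $T$ choose a state of $M$ and a reference $R$,
together with a projector $\Gamma$ on $MR$ that annihilates this state. Alice signs
$M$, and $T$ acts on $S$ but not on $R$. The probability that $i$ accepts and the
opened message, together with $R$, passes the test $\Gamma$ is at most $\eps$.
\end{enumerate}
For a pure message $\ket\psi$, the choice $\Gamma=I-|\psi\rangle\langle\psi|$ gives
the soundness notion of \cite{BCGST}. In a dispute, the holder hands $S$ to any
honest key holder, who acts as judge and verifies it. By requirement 2 Alice cannot
make the judge reject what an honest holder accepted. By requirements 3 and 4 the
holder cannot frame her.

\subsection{The protocol}

The protocol has two versions. Each specifies an $r$-qubit tag register $A$, a
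state $\tau$, a group $\mathcal G$ of Clifford unitaries on $A$, public subspaces
$U_i\subseteq\F_2^{2r}$, and check operators $\Theta_u$ for $u\in U_i$.

\smallskip
\emph{Version I (classical keys).} Let $q=2^\lambda\ge N$ and $r=(t+1)\lambda$.
Identify $\F_2^r$ with $\F_q^{t+1}$ as a binary vector space. Fix distinct
$\alpha_1,\dots,\alpha_N\in\F_q$ and put
\[
F_i=\F_q\cdot(1,\alpha_i,\dots,\alpha_i^t),\qquad U_i=\{(0,b):b\in F_i\}.
\]
Let $\tau=\ket{0^r}$ and $\Theta_u=W_u$. The group $\mathcal G$ consists of the maps
$\ket z\mapsto\ket{gz}$ with $g\in GL_r(\F_2)$.

\smallskip
\emph{Version II (entangled keys).} Let $\lambda$ be even and $r=N\lambda/2$. Split
$A$ into blocks $A_1,\dots,A_N$ of $\lambda/2$ qubits. In the state $\tau$, each
$A_i$ forms $\lambda/2$ pairs $(\ket{00}+\ket{11})/\sqrt2$ with a register $B_i$.
Let $U_i$ label the Pauli operators supported on $A_i$, and let
$\Theta_u=W_u\otimes\overline{W_u}$ act on $A_iB_i$. The group $\mathcal G$ is the
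whole Clifford group of $A$.

\smallskip
In both versions all the $\Theta_u$ commute and fix $\tau$, and
$\Theta_u\Theta_{u'}=\Theta_{u+u'}$ for $u,u'\in U_i$. Put
$U_T=\sum_{j\in T}U_j$. For every coalition $T$ and $i\notin T$,
\begin{equation}\label{eq:U}
\dim U_i=\lambda,\qquad U_i\perp U_T,\qquad U_i\cap U_T=0.
\end{equation}
In Version I the last equality follows from the Vandermonde determinant.

\subsubsection{Key generation}
\begin{enumerate}
\item Trent independently draws a uniform embedding
$s:\F_2^{2r}\to V=\F_2^{2(n+r)}$, a uniform $x\in V$ and a uniform
$G\in\mathcal G$. He sets
\[
K=W_xC_s,\qquad C=K(I\otimes G),
\]
and keeps $K$ as the opening key.
\item He prepares $\tau$, applies $G$ to $A$, and gives $K$ and $A$ to Alice. He
does not reveal $G$. In Version I we have $G\tau=\tau$, so Alice prepares $A$
herself and Trent is entirely classical.
\item He gives receiver $i$ the list $vk_i$ of signed Pauli operators
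$C(I\otimes W_u)C^\dagger$, where $u$ runs through a fixed basis of $U_i$. In
Version II he also gives him $B_i$.
\end{enumerate}

\subsubsection{Signature}
Alice applies $K$ to $MA$ and sends the result as $S$.

\subsubsection{Verification}
Receiver $i$ measures $\{\Pi_i,I-\Pi_i\}$ and accepts on the first outcome, where
\begin{equation}\label{eq:Pi}
\Pi_i=2^{-\lambda}\sum_{u\in U_i}C\Theta_uC^\dagger .
\end{equation}
He does so by computing his $\lambda$ syndrome bits coherently, measuring only
whether they all vanish, and uncomputing them.

\subsubsection{Opening}
Trent announces $K$. The holder applies $K^\dagger$ and discards $A$. Alice takes
no part in this step.

\smallskip
All steps run in polynomial time. The key $K$ has $2(2r+1)(n+r)$ bits, and $vk_i$
has $\lambda(2n+2r+1)$ bits.

\section{Security Analysis}

\subsection{Correctness}

\begin{theorem}\label{thm:correct}
Both versions are correct. For a message prepared independently of the keys, the
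joint state of $SP_1\cdots P_N$ does not depend on the message.
\end{theorem}

\textbf{Proof.} The signed state is $C(\psi\otimes\tau)$. Every $\Pi_i$ fixes it,
and $K^\dagger$ maps it to $\psi\otimes G\tau$. For the second claim, fix $s$ and
$G$. Applying a Pauli operator to $M$ before signing has the same effect as a
certain shift of $x$, and this shift changes no $vk_i$. Since $x$ is uniform, the
joint state is unchanged if $M$ is first subjected to a uniformly random Pauli
operator, which erases it. \qed

\subsection{The effect of an attack}

We purify all attacks. The adversary has a workspace $E$, which contains $B_j$ for
$j\in T$ but no honest receiver's register.

Call a random Clifford unitary $C$ on $S=MA$ \emph{admissible} if its embedding
$\sigma$ in (\ref{eq:sigma}) is uniform and $W_zC$ has the same law as $C$ for every
$z$. The unitary $C$ of the protocol is admissible. So is a uniform Clifford unitary
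on $A$, with $n=0$.

The coalition's \emph{view} is $v=(vk_j)_{j\in T}$. It is equivalent to the signed
operators $C(I\otimes W_u)C^\dagger$ for $u\in U_T$, and it determines
$Y=\sigma(U_T)$. Expand any linear operator $L$ from $SE$ to $SE'$ in Pauli
operators on $S$, and keep the terms that the coalition knows to be checks:
\[
L=\sum_{e\in V}W_e\otimes L_e,\qquad L^\flat=\sum_{y\in Y}W_y\otimes L_y .
\]

\begin{lemma}\label{lem:main}
Let $C$ be admissible and $i\notin T$. Fix a view $v$, and let $\E$ denote
expectation given $v$.
\begin{enumerate}
\item[(a)] $\E\,\Pi_i=2^{-\lambda}I$.
\item[(b)] $\|L^\flat\|\le\|L\|$. The operator $C^\dagger L^\flat C$ depends only on
$v$ and $L$, acts as the identity on $M$, and commutes with $\Theta_u$ for all
$u\in U_j$, $j\notin T$.
\item[(c)] Let $L$ and a vector $\varphi$ depend only on $v$, and suppose that
$\Theta_u\varphi=\varphi$ for all $u\in U_i$. Then $\xi=LC\varphi$ and
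$\xi^\flat=L^\flat C\varphi$ satisfy
\begin{align}
\E\|\xi\|^2&=\E\|\xi^\flat\|^2+\E\|\xi-\xi^\flat\|^2,\label{eq:pyth}\\
\E\|\Pi_i\xi-\xi^\flat\|^2&\le2^{-\lambda}\,\E\|\xi\|^2.\label{eq:key}
\end{align}
\end{enumerate}
\end{lemma}

\textbf{Proof.} We use two facts about the law of $C$ given $v$. First, for
$z\in Y^\perp$ the substitution $C\mapsto W_zC$ changes neither $v$ nor $\sigma$, so
it preserves this law. Second, given $\sigma$, the signs in (\ref{eq:sigma}) on a
basis of $U_T$ are uniform, since left multiplication by Pauli operators permutes
the sign patterns transitively. Hence $\sigma$, given $v$, is uniform among the
embeddings with the known restriction to $U_T$.

(a) The substitution multiplies $C\Theta_uC^\dagger$ by
$(-1)^{\langle z,\sigma(u)\rangle}$. For $0\ne u\in U_i$ we have
$\sigma(u)\notin Y$ by (\ref{eq:U}), so this sign is $-1$ for some $z\in Y^\perp$.
Thus every term of (\ref{eq:Pi}) with $u\ne0$ has mean zero.

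(b) The operator $L^\flat$ is the average of $W_zLW_z$ over $z\in Y^\perp$, which
gives the norm bound. Also
\[
C^\dagger L^\flat C=\sum_{u\in U_T}\pm\, I_M\otimes W_u\otimes L_{\sigma(u)},
\]
with signs determined by $v$. The commutation follows from $U_T\perp U_j$.

(c) For each coset $c\in V/Y$ put $L^c=\sum_{e\in c}W_e\otimes L_e$ and
$\xi_c=L^cC\varphi$. Then $\xi=\sum_c\xi_c$ and $\xi^\flat=\xi_Y$. The Pauli
expansion of $(L^c)^\dagger L^c$ involves only labels in $Y$. As in (b), it follows
that $\|\xi_c\|$ is determined by $v$.

For $u\in U_i$, the operator $C\Theta_uC^\dagger$ fixes $C\varphi$ and commutes with
$W_e\otimes L_e$ up to the sign $(-1)^{\langle e,\sigma(u)\rangle}$. This sign is
constant on each coset, because $Y\perp\sigma(U_i)$. Therefore
\[
\Pi_i\xi_c=\chi_c\,\xi_c,\qquad
\chi_c=\begin{cases}1&\text{if }c\perp\sigma(U_i),\\0&\text{otherwise,}\end{cases}
\]
and in particular $\chi_Y=1$.

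The substitution $C\mapsto W_zC$ leaves each $\chi_c$ unchanged and sends $\xi_c$ to
$(-1)^{\langle z,c\rangle}W_z\xi_c$. For $c\ne c'$, some $z\in Y^\perp$ gives these
two cosets opposite signs. Hence both $\langle\xi_c|\xi_{c'}\rangle$ and
$\chi_c\chi_{c'}\langle\xi_c|\xi_{c'}\rangle$ have mean zero. The first fact gives
(\ref{eq:pyth}). The second, together with Lemma \ref{lem:orbit}, gives
\[
\E\|\Pi_i\xi-\xi^\flat\|^2=\sum_{c\ne Y}\Pr[\chi_c=1\mid v]\,\|\xi_c\|^2
\le2^{-\lambda}\sum_c\|\xi_c\|^2=2^{-\lambda}\,\E\|\xi\|^2 ,
\]
which is (\ref{eq:key}). \qed

\subsection{Security against repudiation}

Alice knows the code. What she lacks is $G$, which decides who holds which checks.

\begin{theorem}\label{thm:rep}
In both versions, Alice and a coalition repudiate with probability at most
$2^{-\lambda}$.
\end{theorem}

\textbf{Proof.} Condition on $K$, which is independent of $G$, and on $v$. Given
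$K$, the view is equivalent to the operators $GW_uG^\dagger$ for $u\in U_T$, and
\[
K^\dagger\Pi_iK=2^{-\lambda}\sum_{u\in U_i}G\Theta_uG^\dagger .
\]
Let $\xi$ be the global state when $S$ is submitted. We find a vector $\xi^\flat$
that satisfies (\ref{eq:pyth}) and (\ref{eq:key}) and is fixed by every $\Pi_j$ with
$j\notin T$.

In Version II we have $K^\dagger\xi=LG\tau$, where $L$ is an isometry on $A$ and the
workspace, and $M$ is counted as part of the output workspace. Apply Lemma
\ref{lem:main} with $n=0$, with $G$ in place of $C$, and with $\varphi=\tau$. It
shows that $\xi^\flat=KL^\flat G\tau$ has the required properties.

In Version I, $\xi$ is determined by $K$ and $v$. Write
$K^\dagger\xi=\sum_z\zeta_z\otimes\ket z_A$ and put
$\xi^\flat=K(\zeta_0\otimes\ket{0^r})$. This is an honestly signed vector, so all
tests fix it, and (\ref{eq:pyth}) is clear. Let $F_T=\sum_{j\in T}F_j$, and let
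$F^\circ$ denote the annihilator of $F$ under the dot product. Test $i$ keeps the
term $z$ if $g^{-1}z\in F_i^\circ$ and removes it otherwise. The view reveals
exactly the functionals $z\mapsto b\cdot g^{-1}z$ for $b\in F_T$. For a fixed
$z\ne0$, it therefore confines $g^{-1}z$ to a known coset $\Lambda$ of $F_T^\circ$.

We claim that $g^{-1}z$ is uniform on $\Lambda\setminus\{0\}$. Given $w,w'$ in this
set, choose a linear functional $f$ with $f(w)=f(w')=1$. The involution
$h(y)=y+f(y)(w+w')$ sends $w$ to $w'$, and replacing $g^{-1}$ by $hg^{-1}$ preserves
the view. This proves the claim. Since $F_i\cap F_T=0$, exactly a fraction
$2^{-\lambda}$ of $\Lambda$ lies in $F_i^\circ$, and deleting $0$ cannot raise it.
So each of the orthogonal terms with $z\ne0$ survives with probability at most
$2^{-\lambda}$, which gives (\ref{eq:key}).

In both versions the projectors $\Pi_j$ commute. Let $\Pi=\prod_{j\notin T}\Pi_j$.
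The probability that $i$ accepts and an honest receiver later rejects is at most
\[
\E\|(I-\Pi)\Pi_i\xi\|^2=\E\|(I-\Pi)(\Pi_i\xi-\xi^\flat)\|^2\le2^{-\lambda},
\]
as claimed. \qed

\smallskip
The bound does not grow with the number of transfers, and all receivers use the
same acceptance rule.

\subsection{Security against forgery}

\begin{theorem}\label{thm:forge}
In both versions, impersonation and substitution each succeed with probability at
most $2^{-\lambda}$.
\end{theorem}

\textbf{Proof.} Condition on $v$. In an impersonation, the joint state of the
submitted register and $B_i$ is determined by $v$, since $G$ acts only on Alice's
register. Lemma \ref{lem:main}(a) shows that it is accepted with probability
$2^{-\lambda}$. In other words, (\ref{eq:pyth}) and (\ref{eq:key}) hold with
$\xi^\flat=0$.

In a substitution, the coalition prepares $M$, $R$ and $E$ without touching $A$ or
an honest $B_j$. The signed state is therefore $C\varphi$, with $\varphi$ as in Lemma
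\ref{lem:main}(c) and $\Gamma\varphi=0$. The attack is an isometry $L$, and we put
$\xi=LC\varphi$. Opening with $K^\dagger$ or with $C^\dagger$ gives the same state
on $MR$. By Lemma \ref{lem:main}(b), $\Gamma$ commutes with $C^\dagger L^\flat C$,
so $\Gamma C^\dagger\xi^\flat=0$. The success probability is
\[
\E\|\Gamma C^\dagger\Pi_i\xi\|^2=\E\|\Gamma C^\dagger(\Pi_i\xi-\xi^\flat)\|^2
\le2^{-\lambda},
\]
by (\ref{eq:key}). \qed

\smallskip
Estimate (\ref{eq:key}) says more than requirement 4. For vectors $a,b$ of norm at
most one, the trace distance between $|a\rangle\langle a|$ and $|b\rangle\langle b|$
is at most $\|a-b\|$. So, even with all keys appended, the accepted branch is within
trace distance $2^{-\lambda/2}$ of one in which the coalition never acted on $M$.
This is a multireceiver analogue of total authentication \cite{GYZ}.

\subsection{Repeated verification}

A signed state may pass through dishonest hands many times, and an adversary may
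probe receivers with states of his own. We now let him make $Q$ verification calls,
including the decisive one. He chooses the honest receivers adaptively, and after
each earlier call he gets back the verdict and the register.

\begin{theorem}\label{thm:many}
With $Q$ calls, repudiation, impersonation and substitution each succeed with
probability at most $2Q^2\,2^{-\lambda}$.
\end{theorem}

\textbf{Proof.} We use a hybrid argument, as in \cite{BBBV,RZ}. Condition on the
adversary's classical keys, put $\eps=2^{-\lambda}$, and measure key-dependent
vectors in the norm $(\E\|\xi\|^2)^{1/2}$. Call a vector \emph{plain} if it has the
form treated in the proof of Theorem \ref{thm:rep} or \ref{thm:forge}, with the
adversary's isometries replaced by arbitrary fixed linear operators. The derivations
of (\ref{eq:pyth}) and (\ref{eq:key}) used only linearity. So each plain $\xi$ has a
plain $\xi^\flat$, independent of $i$, that satisfies both. When Alice is honest and
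has not yet signed, $\xi^\flat=0$.

A real call is the isometry
\[
\xi\mapsto\Pi_i\xi\otimes\ket{\mathrm{acc}}+(\xi-\Pi_i\xi)\otimes\ket{\mathrm{rej}}.
\]
Define an ideal call on a plain vector by writing $\xi^\flat$ for $\Pi_i\xi$. Its
output is plain and, by (\ref{eq:pyth}), has the same norm as $\xi$. By
(\ref{eq:key}), it differs from the real output by at most $\sqrt{2\eps}$ times that
norm. If $i$ is stored in a workspace register, apply this to each of the orthogonal
components and add the squares.

Run the ideal experiment alongside the real one. In a substitution, also apply
$I-\Gamma$ to the ideal vector just before signing. This projector fixes the real
state, so it does not increase the distance. All real steps are isometries, and
hence the errors add. Before the last call, the real state is within
$(Q-1)\sqrt{2\eps}$ of a plain $\xi$ of norm at most one. Its accepted branch is then
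within $Q\sqrt{2\eps}$ of $\xi^\flat$. In each of the three experiments the
projector onto the adversary's success annihilates $\xi^\flat$, as shown above.
Squaring gives the bound. \qed

\subsection{Optimality}

The lower bound applies to every scheme of Definition \ref{def:scheme}. Of the
three security requirements it uses only the one on impersonation, and it allows
imperfect correctness.

\begin{theorem}\label{thm:lower}
Let Alice sign half of a maximally entangled state of $MR$. Suppose that each
receiver accepts with probability at least $1-\eta$, and that after opening by
receiver $1$ the state passes the projection onto the original with probability at
least $1-\gamma\ge4^{-n}$. Suppose that no coalition of at most $t<N$ receivers can
impersonate with probability above $\eps\le1-\eta$. Then
\begin{equation}\label{eq:lower}
2(n+r)\ \ge\ \mu\,d(1-\eta\,\|\,\eps)+d(1-\gamma\,\|\,4^{-n}),
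\end{equation}
where $\mu=\min\{N,2t+2\}$. If Alice's key is classical, this holds with
$\mu=2t+2$.
\end{theorem}

\textbf{Proof.} Entropies refer to the state just after signing. Put
$\delta=d(1-\eta\|\eps)$. Let $T$ be a coalition, let $P_T$ be its keys, and let
$i\notin T$. Take the channel $\mathcal R$ of Lemma \ref{lem:recovery} with $P=P_i$
and $P'=P_T$. Signing does not change the state of $P_iP_T$. So, without any signed
state, the coalition can apply $\mathcal R$ to its keys and submit the resulting
register $S$. Receiver $i$ accepts this with probability at most $\eps$, and accepts
the true state with probability at least $1-\eta$. Hence
$I(S:P_i\,|\,P_T)\ge\delta$. By the chain rule,
\begin{equation}\label{eq:chain}
I(S:P_J)\ge|J|\,\delta\qquad\text{for every set $J$ of at most $t+1$ receivers.}
\end{equation}

Next we choose disjoint registers $D,D'$ such that $D'$ contains $P_1O$ and
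\[
I(S:D)+I(S:D')\ge\mu\delta .
\]
In general, take disjoint sets $J,J'$ of at most $t+1$ receivers each, with
$1\in J'$ and $|J|+|J'|=\min\{N,2t+2\}$. Put $D=P_J$ and $D'=P_{J'}O$, and apply
(\ref{eq:chain}). If Alice's key is classical, let $D$ be a copy of it, and let $D'$
consist of a second copy and $P_1O$. Given her key, $S$ is independent of the other
keys. So for $|J|=t+1$,
\[
I(S:D')\ge I(S:D)=I(S:DP_J)\ge(t+1)\delta .
\]

In either case $R$ is independent of $D'$, and the opened message $M'$ can be
computed from $SD'$. Data processing gives
\[
I(S:R\,|\,D')=I(SD':R)\ge I(M':R)\ge d(1-\gamma\,\|\,4^{-n}).
\]
The last step measures the projector onto the maximally entangled state, which
accepts the product of the two marginals with probability $4^{-n}$. Finally, by
(\ref{eq:mono}),
\begin{align*}
2(n+r)\ge2H(S)&\ge I(S:D)+I(S:D'R)\\
&=I(S:D)+I(S:D')+I(S:R\,|\,D'),
\end{align*}
and (\ref{eq:lower}) follows. \qed

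\begin{theorem}[Optimal length]\label{thm:main}
Let $n\ge0$, $\lambda\ge1$ and $0\le t<N\le2^\lambda$ be integers. The least overhead
of a $(t,2^{-\lambda})$-secure sealed signature scheme is given by (\ref{eq:main}).
\end{theorem}

\textbf{Proof.} With $\eta=\gamma=0$, inequality (\ref{eq:lower}) reads
$r\ge\mu\lambda/2$. By Theorems \ref{thm:correct}--\ref{thm:forge}, Version I attains
$(t+1)\lambda$ and Version II attains $N\lambda/2$. \qed

\begin{corollary}
Consider any signature scheme for classical messages with a classical signing key
and a quantum public key of any size, verified locally with one copy of that key.
Suppose that the signature of some message is accepted with probability at least
$1-\eta$, and that $t$ further copies of the public key do not allow it to be forged
with probability above $\eps\le1-\eta$. Then this signature, classical or quantum,
has length at least $(t+1)\,d(1-\eta\|\eps)$.
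\end{corollary}

\textbf{Proof.} Fix the message, let $S$ be its signature, and apply Theorem
\ref{thm:lower} with $n=0$, $\gamma=0$ and $N=t+1$. \qed

\subsection{Identical quantum public keys}

In \cite{GC,LF} all receivers hold copies of one pure state. Version I can be put in
this form, with no limit on the number of honest receivers. Let $t\ge1$. For nonzero
$w\in\F_q^{t+1}$, define $vk_w$ as before from the line $F_w=\F_q\cdot w$. Fix a prime
$\ell>2^r$ and regard the labels $w$ as distinct elements of $\F_\ell$. Trent draws a
secret uniform polynomial $f$ of degree less than $2t$ over $\F_\ell$, and issues
copies of
\[
\ket{pk}=\frac1{\sqrt{2^r-1}}\sum_{w\ne0}e^{2\pi\mathrm{i}f(w)/\ell}\,\ket w\ket{vk_w}.
\]
A receiver measures his copy in the computational basis and verifies with the key he
finds. The random phases are used as in \cite{JLS}.

\begin{theorem}
With any number of receivers, this scheme has overhead $(t+1)\lambda$ and is
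$(t,2^{1-\lambda})$-secure.
\end{theorem}

\textbf{Proof.} Correctness is unchanged. The honest receivers' labels are uniform,
and independent of one another and of $(K,G,f)$. Fix $K$ and $G$, and average the
adversary's $t$ copies over $f$. The values of $f$ at any $2t$ or fewer points are
independent and uniform, and $\ell>t$. So a matrix entry between two label sequences
survives exactly when they are equal as multisets. The averaged state can therefore
be prepared by drawing $t$ independent labels $w_k$ and forming the uniform
superposition of all distinct orderings of the pairs $(w_k,vk_{w_k})$. We may thus
give the adversary these classical pairs instead.

The label of receiver $i$ lies in the $\F_q$-span of the $w_k$ with probability at
most $(q^t-1)/(q^{t+1}-1)<2^{-\lambda}$. Otherwise (\ref{eq:U}) holds for $i$, and the
proofs of Theorems \ref{thm:rep} and \ref{thm:forge} apply. No condition on later
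receivers is needed, because in Version I the vector $\xi^\flat$ passes every test.
Adding the two probabilities gives $2^{1-\lambda}$. \qed

\smallskip
In particular $(K,G,f)\mapsto\ket{pk}$ is one-way against $t$ copies, since anyone who
recovers $K$ can impersonate Alice.

\section{Concluding Remarks}

An unknown quantum state can be signed, verified offline and transferred with
unconditional security against both its receivers and its signatory. The price in
transmitted qubits is exactly (\ref{eq:main}). With a classical signing key, each
additional colluder costs $\lambda$ qubits, and no choice of quantum one-way function
can reduce this cost.

The result has definite limits. The arbitrator is trusted, as in \cite{ZK,LF}. Each
set of keys signs one message, and the signature protects that message only until it
is opened. The constructions assume noiseless storage and transmission. The lower
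bound concerns non-interactive verification, and its attack need not be efficient, so
it does not constrain computationally secure schemes.

We have not optimized the keys, whose length is linear in $n$. It remains open
whether verification keys of length logarithmic in $n$ are compatible with the
optimal overhead.

\end{document}
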